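\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\LL{\mathcal{L}}
\def\T{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\e{\varepsilon}
\newcommand{\step}[1]{\vskip0.2cm\noindent{\small\it #1}\vskip0.1cm\noindent}

\begin{document}
\title{On the Failure of Wiener Tests for some Singular Anisotropic Elliptic and Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider boundary regularity in arbitrary bounded open sets for the equations
\[
\Delta_y u+\Delta_p u=0\qquad\text{and}\qquad \partial_t u=\Delta_p u,
\]
where the $p$-Laplacian acts on $n\ge2$ variables. For the second equation a Wiener criterion is now known when $p>2n/(n+1)$. We prove that in the whole remaining range $1<p\le 2n/(n+1)$ neither equation admits a Wiener test built on a subadditive capacity. Indeed, a point can be irregular for two open sets and regular for their intersection. Two-sided pointwise estimates by potentials of Wolff type fail as well. The proof treats a radius as a time variable, and covers both equations at once.
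\vskip.2truecm
\noindent{\bf MSC 2020:} 35J75, 35K92, 31C45, 35B65.
\vskip.2truecm
\noindent{\bf Key Words:} Wiener Criterion, Anisotropic $p$-Laplacian, Singular Parabolic Equations, Subcritical Range, Thin Sets, Wolff Potentials.
\end{abstract}

\section{Introduction}
This paper concerns the attainment of continuous boundary data for the anisotropic elliptic equation
\begin{equation}\label{E}
\Delta_y u+\Delta_p u=0,\qquad (x,y)\in\R^n\times\R^s,
\end{equation}
and for the parabolic equation
\begin{equation}\label{P}
\partial_t u=\Delta_p u,\qquad (x,t)\in\R^n\times\R.
\end{equation}
Here $s\ge1$ and $\Delta_pu=\operatorname{div}_x(|D_xu|^{p-2}D_xu)$. We assume throughout that
\begin{equation}\label{range}
n\ge2,\qquad 1<p\le\frac{2n}{n+1}.
\end{equation}
For the Laplace, $p$-Laplace and heat equations, a boundary point is regular exactly when a series of capacities of pieces of the complement diverges. Whether the same holds for \eqref{P} has been a basic question since the Perron method was developed for it in \cite{KL}. Avelin and Parviainen \cite{AP} recently gave a positive answer for $p>2n/(n+1)$. We treat all the remaining exponents, the endpoint included, and find that the answer is negative, for \eqref{E} as well as for \eqref{P}. The obstruction does not depend on the choice of the capacity, of the pieces, or of the weights in the series.

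\subsection{The parabolic approach}
Ciani, Skrypnik and Vespri \cite{CSV} studied interior regularity for a class of equations containing \eqref{E}. They test with the paraboloid $(r^2-|y|^2)_+$. This turns the Laplacian into a derivative with respect to $r$, and makes the methods for \eqref{P} available. Like them, we treat \eqref{E} in analogy with \eqref{P}, here by means of barriers. Put
\[
\tau=\frac{|y|^2}{2s},\quad\kappa=\frac2s\quad\text{for \eqref{E}},\qquad\qquad \tau=-t,\quad\kappa=0\quad\text{for \eqref{P}}.
\]
The paraboloid is affine in $\tau$ on its support, and on functions of $\tau$ both $\Delta_y$ and $-\partial_t$ become
\[
\T=\partial_\tau+\kappa\tau\partial_\tau^2 .
\]
The radius in the singular variables also plays the role of a time. Let
\[
\gamma=\frac{n-p}{p-1},\qquad\beta=\frac n\gamma,\qquad z=|x|^{-\gamma},\qquad\sigma(z)=\int_1^z\xi^{-\beta}\,d\xi .
\]
For a function $U(z)$ with $U'>0$, a direct computation gives
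\begin{equation}\label{radial}
\Delta_pU=\gamma^p z^{1+\beta}\big((U')^{p-1}\big)' .
\end{equation}
The upper bound in \eqref{range} says exactly that $\beta\le1$, that is, that $\sigma$ is unbounded.

The following picture is only a guide to the proofs. If $u=Az$ with a slowly varying amplitude $A$, both equations reduce approximately to
\[
-\gamma^p\,\partial_\sigma A^{p-1}=\T A .
\]
This is an evolution equation in which $\sigma(z)$ is the time left before the unit sphere is reached. During that time a signal of amplitude $A$ covers a distance of order $A^{2-p}\sigma$ in the variable $\tau$. A weak source placed away from $\tau=0$ is therefore not felt at $\tau=0$. When it is added to a strong signal, however, it travels as far as the strong one, and increases the amplitude at $\tau=0$ by a small percentage. Since $\sigma$ is unbounded, there is room to repeat this as often as we like.

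\subsection{Definitions and Main Results}
Let $Y=\R^s$ for \eqref{E} and $Y=(-\infty,0]$ for \eqref{P}. Let $X=\R^n\times Y$, and write $\LL u$ for $\Delta_pu+\Delta_yu$ or $\Delta_pu-\partial_tu$, respectively. We use the polydiscs
\[
\Q=B_1\times\{\tau<1\},\qquad D=B_2\times\{\tau<2\},
\]
regarded as subsets of $X$. All our barriers are locally Lipschitz. We call such a function a {\it subsolution} if $\LL u\ge0$ in the sense of distributions, and a {\it supersolution} if $\LL u\le0$.

Let $\Omega$ be a bounded open set and $\varphi\in C(\partial\Omega)$. For \eqref{P}, $\HH_\varphi$ denotes the upper Perron solution of \cite{KL,BBGP}. For \eqref{E}, it denotes the variational solution. If $\varphi$ is a Lipschitz function on $\overline\Omega$, this is the minimizer of
\[
\int_\Omega\Big(\frac12|D_yu|^2+\frac1p|D_xu|^p\Big)\,dx\,dy
\]
in $\varphi+W_o$, where $W_o$ is the closure of $C_o^\infty(\Omega)$ in the energy norm. Continuous data are reached by uniform approximation. A point of $\partial\Omega$ is {\it regular} if, for every $\varphi$, the essential limit of $\HH_\varphi$ at that point equals the value of $\varphi$ there.

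\begin{theorem}\label{T1}
Assume \eqref{range}. For each of the equations \eqref{E} and \eqref{P} there are bounded open sets $\Omega_1,\Omega_2$ such that the origin is an irregular boundary point of $\Omega_1$ and of $\Omega_2$, and a regular boundary point of $\Omega_1\cap\Omega_2$.
\end{theorem}

In other words, the union of two thin sets need not be thin. To draw the consequence, call {\it Wiener test} any expression
\begin{equation}\label{test}
\mathcal W_h(E)=\sum_{j}\ \sup_{k}\ \Phi_{j,k}\big(\operatorname{cap}^h_{j,k}(E)\big),\qquad h>0,\quad E\text{ closed}.
\end{equation}
Here $k$ runs through an arbitrary index set, and the functions $\Phi_{j,k}\ge0$ are nondecreasing. The set functions are nondecreasing in the height $h$ and satisfy, with one constant $C$,
\begin{equation}\label{subadd}
\operatorname{cap}^{h/C}_{j,k}(E_1\cup E_2)\le\max\big\{\operatorname{cap}^h_{j,k}(E_1),\operatorname{cap}^h_{j,k}(E_2)\big\}.
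\end{equation}
For example, $\operatorname{cap}^h_{j,k}(E)=h\operatorname{cap}(E\cap G_{j,k})$ is allowed for any subadditive capacity and any sets $G_{j,k}$. With powers $\Phi_{j,k}$ the height plays no role, and we recover the classical series. The supremum allows for intrinsic geometries, in which the shape of the $j$-th piece depends on an unknown level $k$.

\begin{corollary}\label{C1}
Assume \eqref{range}. For neither equation is there a Wiener test such that, for all bounded open $\Omega$ with $0\in\partial\Omega$, the origin is regular if and only if $\mathcal W_h(\Omega^c)=\infty$ for every $h>0$.
\end{corollary}

Indeed, such a test would be finite on $\Omega_1^c$ and on $\Omega_2^c$ for small $h$. Then \eqref{subadd} gives $\mathcal W_{h/C}(\Omega_1^c\cup\Omega_2^c)\le\mathcal W_h(\Omega_1^c)+\mathcal W_h(\Omega_2^c)<\infty$, against Theorem \ref{T1}. The same applies if the sum in \eqref{test} is replaced by an integral.

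Our second result concerns sources. For bounded $f\ge0$, let $u_f$ be the weak solution of $-\LL u=f$ in $D$ that vanishes on $\{|x|=2\}\cup\{\tau=2\}$.

\begin{theorem}\label{T2}
Assume \eqref{range}. For every $\e\in(0,1)$ there are bounded functions $f_1,f_2\ge0$ with compact support in $D$ such that, a.e.\ in some neighborhood of the origin,
\[
u_{f_1}\le\e,\qquad u_{f_2}\le\e,\qquad u_{\e(f_1+f_2)}\ge1/\e .
\]
\end{theorem}

\begin{corollary}
Assume \eqref{range}. There are no map $f\mapsto\mathbf Pf$ and constant $C\ge1$ such that, a.e.\ in a fixed neighborhood of the origin and for all bounded $f,g\ge0$,
\begin{gather*}
\mathbf P(f+g)\le C\big(\mathbf P(Cf)+\mathbf P(Cg)+1\big),\\
\mathbf P(f/C)\le C(u_f+1),\qquad u_f\le C\big(\mathbf P(Cf)+1\big).
\end{gather*}
\end{corollary}

These inequalities would give $u_{(f_1+f_2)/C^3}\le C^3(u_{f_1}+u_{f_2}+4)$. Since $u_f$ increases with $f$, this contradicts Theorem \ref{T2} for small $\e$. Riesz and Wolff potentials satisfy the first inequality.

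Both theorems rest on the next two. We call $u:\overline U\to[0,\infty)$ an {\it upper function} in a bounded open set $U\subset X$ if it obeys the comparison principle: whenever $G\subset U$ is open, $W\in C(\overline G)$ is a subsolution in $G$, and $W\le u$ on $\partial G$, we have $W\le u$ in $G$. The first statement is an expansion of positivity for the excess of $u$ over a fundamental solution.

\begin{theorem}\label{T3}
There is $\tau_*=\tau_*(n,p)\in(0,1]$ with the following property. For every closed ball $\mathsf B\subset\{1<|x|<2\}$ there are $M>1$ and $\delta\in(0,1)$, depending only on the data and $\mathsf B$, such that the following holds. Let $A>0$, $\rho\le1/2$, $Z=\rho^{-\gamma}$ with $\sigma(Z)\ge4$, and $T=A^{2-p}\sigma(Z)$. Let $u$ be an upper function in $B_1\times\{\tau<MT\}$ with
\begin{align}
u&\ge A(z-1)&&\text{for }\ \rho/2\le|x|\le1,\quad\tau\le MT,\label{H1}\\
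u&\ge2AZ&&\text{for }\ x\in\rho\mathsf B,\quad\tau_*T/4\le\tau\le MT.\label{H2}
\end{align}
Then
\[
u\ge(1+\delta)A(z-1)\qquad\text{for }\ 0\le\sigma(z)\le\sigma(Z)/2,\quad\tau\le\tau_*T .
\]
\end{theorem}

The second exhibits the loss of additivity at a single scale.

\begin{theorem}\label{T4}
Assume \eqref{range}, and let $\e\in(0,1)$ and $r_o\in(0,1/8)$. There exist $k>0$, as small as we wish, $\tau_o>0$, compact sets $F_1,F_2\subset B_{r_o}\times\{\tau<1\}$, and bounded functions $f_m\ge0$ vanishing outside $F_m$, with these properties.
\begin{itemize}
\item[(i)] For $m=1,2$ there is a locally Lipschitz $S_m\ge0$ on $B_1\times Y$ with
\[
-\LL S_m\ge f_m,\qquad S_m\ge1\ \text{ on }F_m,\qquad S_m\le\e k\ \text{ for }|x|\ge r_o .
\]
\item[(ii)] There is a Lipschitz $w$ with compact support in $\Q$ such that $0\le w\le\e$ and
\[
-\LL w\le\e^{p-1}(f_1+f_2),\qquad w\ge k\ \text{ for }\ \tfrac14\le|x|\le\tfrac34,\ \ \tau\le\tau_o .
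\]
\end{itemize}
\end{theorem}

\subsection{Novelty and Significance}
Wiener's criterion \cite{W} was extended to the $p$-Laplacian by Maz'ya \cite{M} and by Kilpel\"ainen and Mal\'y \cite{KM}, and to the heat equation by Evans and Gariepy \cite{EG}. For \eqref{P}, lateral points of cylinders are governed by the elliptic criterion \cite{KL}. See \cite{GL} for estimates at such points in the range \eqref{range}. In general open sets, regularity was characterized by families of barriers in \cite{BBGP}, and power cusps were studied in \cite{BBG}. For $p\ge2$, a nonlinear parabolic capacity was developed in \cite{KKKP} and an upper potential estimate in \cite{LSS}.

The closest work is \cite{AP}. For $p\in(2n/(n+1),2)\cup(2,\infty)$ it gives two equivalent Wiener criteria in arbitrary bounded open sets, one through intrinsic capacities and one through capacitary potentials. Both ask for divergence at every obstacle height, which is why we allow the parameter $h$ in \eqref{test}. In the range \eqref{range} the Harnack inequality is known to fail \cite{DB}. That alone does not rule out a Wiener test, as the case of cylinders shows. To our knowledge, it was not known whether one exists.

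For \eqref{E}, the range \eqref{range} is the one excluded from the Harnack inequality of \cite{CSV}. The corresponding threshold for general exponents $p_i$ governs the vanishing phenomenon of \cite{V}, and it is sharp for the Harnack inequality when all $p_i\ge2$ \cite{BK}. Potential-theoretic conditions for interior continuity were given in \cite{SSY} when $\sum1/p_i=1$.

Theorem \ref{T1} has one more consequence. For the $p$-Laplacian, a point $x_o$ is irregular exactly when $\Omega\cup\{x_o\}$ is a neighborhood of $x_o$ in the fine topology \cite{HKM,KM}. No topology can play this role here, because the intersection of two neighborhoods is a neighborhood.

Our answer is a negative one. We do not exclude criteria whose terms violate \eqref{subadd}, such as values of solutions to obstacle problems, and we do not propose one. We also use the rotational invariance of $\Delta_p$, so the orthotropic variant of \eqref{E} is not covered.

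We borrow three classical devices: Hopf's barrier, separated solutions with finite extinction time \cite{DB}, and the fact that a finely divided obstacle acts as a weak source \cite{CM}. The substitution $\tau=|y|^2/2s$ is also familiar from high-dimensional limits of elliptic equations \cite{Dav}. The new ingredient is the repeated amplification of one signal by obstacles that have no effect on their own.

\subsection{Structure of the paper}
Section \ref{S2} contains the tools and the basic barriers. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S3} and \ref{S4}. In Section \ref{S5} we superpose many scales and obtain Theorems \ref{T1} and \ref{T2}. The proofs of two auxiliary lemmas are in the Appendix.
\vskip0.2cm\noindent{\bf Notations}:
\begin{itemize}
\item[-] $B_r(x_o)$ is a ball in $\R^n$, $B_r=B_r(0)$, and $\mathbf e=(1,0,\dots,0)$.
\item[-] Open sets, boundaries and supports are relative to $X$. The only exceptions are the sets $\Omega$, $\Omega_m$ of the Dirichlet problem and their boundaries. Differential inequalities are required in the Euclidean interior of the set concerned.
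\item[-] The data are $n,p,s$. The letters $c,C$ denote positive constants that depend only on the data, unless stated otherwise.
\end{itemize}

\section{Preliminaries}\label{S2}
\subsection{Functional and standard tools}
Under \eqref{range} we have $\gamma\ge n\ge2$, and
\begin{equation}\label{exp}
2-p=1-\beta+p/\gamma .
\end{equation}
Moreover $\sigma(z)\ge(z-1)z^{-\beta}$ and $\sigma(\Lambda z)=\sigma(z)+z^{1-\beta}\sigma(\Lambda)$ for $z,\Lambda\ge1$. Hence, for $z\ge2$ and $\Lambda\ge1$,
\begin{equation}\label{sig}
z^{1-\beta}\le2\sigma(z),\qquad\sigma(\Lambda z)\le(1+2\sigma(\Lambda))\,\sigma(z),\qquad\lim_{\Lambda\to\infty}\Lambda^{p-2}\sigma(\Lambda)=0 .
\end{equation}

We use three facts on the $p$-Laplacian. Bounded solutions with bounded right-hand side and smooth Dirichlet data in a smooth domain are $C^1$ up to the boundary \cite{L}. Nonnegative solutions of $\Delta_pv=Vv^{p-1}$ with bounded $V$ satisfy the Harnack inequality \cite{Tr}. Finally, if $v\ge0$ is continuous and $-\Delta_pv=\mu\ge0$ in $B_3(x)$, then by \cite[Theorem 1.6]{KM}
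\begin{equation}\label{KM}
c\,\mathbf W^\mu(x,1)\le v(x)\le C\inf_{B_1(x)}v+C\,\mathbf W^\mu(x,2),
\end{equation}
where $\mathbf W^\mu(x,R)=\int_0^R\big(r^{p-n}\mu(B_r(x))\big)^{1/(p-1)}\,dr/r$.

These facts yield sets which, kept at an arbitrarily large height $H$, act like a ball kept at a height of order one. The proof is in the Appendix.

\begin{lemma}\label{porous}
There are $c_o\in(0,1)$ and $H_o\ge1$ such that for every $H\ge H_o$ there exist a compact set $K_H\subset B_1$, a bounded function $\nu\ge0$ vanishing outside $K_H$, and nonnegative Lipschitz functions $\overline v$ on $\overline B_2$ and $\underline v$ on $\R^n$, with the following properties.
\begin{itemize}
\item[(i)] $-\Delta_p\overline v\ge\nu+c_o\overline v$ in $B_2$, $\ \overline v\ge H$ on $K_H$, and $\frac12<\overline v<1$ for $1\le|x|\le2$.
\item[(ii)] $-\Delta_p\underline v\le\nu-\underline v$ in $\R^n$, $\ \underline v\le H$, $\ \operatorname{supp}\underline v\subset B_8$, and $\underline v\ge c_o$ for $2\le|x|\le4$.
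\end{itemize}
\end{lemma}

\subsection{Properties of subsolutions and supersolutions}
Both classes are preserved by adding constants and by the scaling
\begin{equation}\label{scale}
u\ \longmapsto\ A\,u\Big(\frac{x-x_o}{R},\frac{\tau}{A^{2-p}R^p}\Big),
\end{equation}
where a dilation of $\tau$ stands for the corresponding dilation of $y$ or $t$. This scaling multiplies $\LL u$ by $A^{p-1}R^{-p}$. The next lemma is standard; see the Appendix.

\begin{lemma}\label{standard}
Let $f$ be bounded, and let $W,W_1,W_2$ be locally Lipschitz.
\begin{itemize}
\item[(i)] If $-\LL W_1\le f$ and $-\LL W_2\le f$ in an open set, then $-\LL\max\{W_1,W_2\}\le f$ there.
\item[(ii)] If $h>0$ and $W$ has compact support in $X$ and is a subsolution in $\{W>h\}$, then $W\le h$.
\item[(iii)] Let $W$ be defined on $X$ and let $\Omega\subset X$. If $W$ is a subsolution in $\Omega$ and $W\le\varphi$ on $\partial\Omega$, then $W\le\HH_\varphi$ a.e. For \eqref{P} the boundary inequality is needed only where $t<0$. If $-\LL W\le f$ in $D$ and $W\le0$ on $\partial D$, then $W\le u_f$ a.e.
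\end{itemize}
The symmetric statements hold for supersolutions.
\end{lemma}

\begin{lemma}\label{envelope}
Let $f\ge0$ be bounded and $h>0$. Let $\mathcal S$ be the family of Lipschitz functions $w$ with compact support in $\Q$ such that $0\le w\le h$ and $-\LL w\le f$. Put $u=\sup_{w\in\mathcal S}w$. If $g$ is continuous and $g<u$ on a compact set, then $g<w$ on that set for some $w\in\mathcal S$. Moreover, $u$ is an upper function in $\Q$.
\end{lemma}

\begin{proof}
The family contains $0$ and is closed under maxima, so the first claim follows by compactness. Let $G,W$ be as in the definition of an upper function, and let $\eta>0$. Choose $w\in\mathcal S$ with $w>W-\eta$ on $\partial G$. Put $\tilde w=\max\{w,W-\eta\}$ in $G$ and $\tilde w=w$ elsewhere. This changes $w$ only on a compact subset of $G$, and $-\LL\tilde w\le f$. In $\{\tilde w>h\}$ the function $\tilde w$ equals the subsolution $W-\eta$, so $\tilde w\le h$ by Lemma \ref{standard}(ii). Thus $\tilde w\in\mathcal S$, and $W-\eta\le u$ in $G$.
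\end{proof}

We now turn to barriers with separated variables, for which
\begin{equation}\label{sep}
\LL\big(\psi(\tau)v(x)\big)=\psi^{p-1}\Delta_pv+v\,\T\psi .
\end{equation}
Given $0\le t_1<t_2$, let $t_*=t_1$ if $t_1>0$, and $t_*=t_2$ otherwise. A {\it cut-off for} $[t_1,t_2]$ is a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[t_1,t_2]$, vanishes outside $[t_1/2,2t_2]$, and satisfies
\begin{equation}\label{cut}
|\T\psi|\le Ct_*^{-1}\psi^{p-1}.
\end{equation}
To obtain one, take an ordinary cut-off $\chi$ with $\tau|\chi'|+\tau^2|\chi''|\le C$, and raise it to an integer power at least $2/(2-p)$.

Given $Z\ge2$, define $\Psi_\pm^Z$ on $[1,Z]$ by $\Psi_\pm^Z(1)=0$ and
\[
\big((\Psi_+^Z)'\big)^{p-1}=1+c_p\frac{\sigma(z)}{\sigma(Z)},\qquad
\big((\Psi_-^Z)'\big)^{p-1}=2^{p-1}-c_p\frac{\sigma(z)}{\sigma(Z)},\qquad c_p=2^{p-1}-1 .
\]
Their derivatives lie in $[1,2]$, so by \eqref{radial}
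\begin{equation}\label{Psi}
z-1\le\Psi_\pm^Z(z)\le2(z-1),\qquad\Delta_p\Psi_\pm^Z=\pm\frac{c_p\gamma^p z}{\sigma(Z)} .
\end{equation}

\begin{lemma}\label{obstacle}
There is $c_*>0$ with the following property. Let $|x_o|\le\frac14$, $0<r\le\frac1{16}$, $H\ge H_o$ and $0\le t_1<t_2\le\frac14$. Put $\zeta=(r/2)^{-\gamma}$ and assume
\begin{equation}\label{short}
\theta:=(H\zeta)^{p-2}\sigma(\zeta)\le c_*t_* .
\end{equation}
Let $F=(x_o+rK_H)\times\{t_1/2\le\tau\le2t_2\}$ and $f=H^{1-p}r^{-p}\,\nu\big(\frac{x-x_o}{r}\big)\mathbf 1_F$.
\begin{itemize}
\item[(i)] There is a locally Lipschitz $S\ge0$ on $B_1\times Y$, vanishing unless $t_1/4\le\tau\le4t_2$, with
\[
-\LL S\ge f,\qquad S\ge1\ \text{ on }F,\qquad S\le\frac2H\Big(\frac r{|x-x_o|}\Big)^\gamma\ \text{ for }|x-x_o|\ge r .
\]
\item[(ii)] For every $\e\in(0,1)$ there is a Lipschitz $W$ with compact support in $\Q$ such that $0\le W\le\e$, $-\LL W\le\e^{p-1}f$, and
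\[
W\ge c_o\e/H\qquad\text{for }\ 2r\le|x-x_o|\le4r,\quad t_1\le\tau\le t_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{exp} and \eqref{sig}, $H^{p-2}r^p=2^p(H\zeta)^{p-2}\zeta^{1-\beta}\le8\theta$. Put $\tilde\nu=H^{1-p}r^{-p}\nu(\frac{x-x_o}r)$ and
\[
v_1=\frac1H\,\overline v\Big(\frac{x-x_o}r\Big),\qquad
v_2=\frac1{H\zeta}\Big[1+\Psi_-^\zeta\Big(\Big|\frac{x-x_o}2\Big|^{-\gamma}\Big)\Big],
\]
for $|x-x_o|\le2r$ and $r\le|x-x_o|\le2$ respectively. Lemma \ref{porous} and \eqref{Psi} give
\[
-\Delta_pv_1\ge\tilde\nu+\frac c\theta v_1,\qquad-\Delta_pv_2\ge\frac c\theta v_2,\qquad
1\le H\Big(\frac{|x-x_o|}r\Big)^\gamma v_2\le2 .
\]
Let $\psi$ be a cut-off for $[t_1/2,2t_2]$. If $c_*$ is small, then \eqref{sep} and \eqref{cut} yield $-\LL(\psi v_1)\ge f$ and $-\LL(\psi v_2)\ge0$. On $|x-x_o|=r$ we have $v_1<1/H\le v_2$. On $|x-x_o|=2r$ we have $v_2\le1/(2H)<v_1$, because $\gamma\ge2$. So we may take $S=\psi v_1$ in $B_r(x_o)$, $S=\psi v_2$ outside $B_{2r}(x_o)$, and $S=\psi\min\{v_1,v_2\}$ in between.

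For (ii), the function $v_3=\e H^{-1}\underline v(\frac{x-x_o}r)$ satisfies $-\Delta_pv_3\le\e^{p-1}\tilde\nu-v_3/(8\theta)$, since $\e^{p-2}\ge1$. Take $W=\psi v_3$, where now $\psi$ is a cut-off for $[t_1,t_2]$.
\end{proof}

\section{Expansion of the Excess. Proof of Theorem \ref{T3}}\label{S3}
By \eqref{scale} we may assume $A=1$, so that $T=\sigma(Z)$. We write $\bar\sigma=\sigma(z)/T$ and $\bar\tau=\tau/T$, and in this section $\T$ acts in the variable $\bar\tau$. Put
\[
a_o=(p-1)\gamma^p,\qquad\tau_*=\min\{1,(384a_o)^{-1}\},\qquad\alpha=14/a_o .
\]
For $0<d\le1$ let $\phi_d(\bar\tau)=(\bar\tau-d)_+^3e^{-\bar\tau}$. Then
\begin{equation}\label{phi}
0\le\phi_d\le2,\qquad\T\phi_d\ge-7\phi_d .
\end{equation}
Indeed $\phi_d'\ge-\phi_d$. With $\ell=\bar\tau-d>0$ we have $\phi_d''=(6\ell^{-2}-6\ell^{-1}+1)\phi_d$. The bracket is at least $-1/2$, it is positive for $\bar\tau\ge6$, and $\kappa\le2$.

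Fix $c_1=\frac12\phi_{\tau_*/2}(\tau_*)$, and $M_1>1$ such that $e^\alpha\phi_{\tau_*/2}(M_1)\le c_1$. Below, $\eta>0$ is a small number, chosen anew in each step. It may depend on $\mathsf B$, but never on $Z$.

\step{STEP 1. FROM THE BALL TO A SPHERE.}
Let $\mathcal R=\{\frac12<|\xi|<2\}\setminus\mathsf B$, a smooth connected domain. Let $\mathcal M$ be the linearization of $\Delta_p$ at $|\xi|^{-\gamma}$. It is uniformly elliptic on $\overline{\mathcal R}$, with smooth coefficients and no term of order zero. Let $b\in C^2(\overline{\mathcal R})$ solve $\mathcal Mb=15b$, with $b=1$ on $\partial\mathsf B$ and $b=0$ on the rest of $\partial\mathcal R$. Then $0<b\le1$ in $\mathcal R$. With $\phi=\phi_{\tau_*/4}$, set
\[
c_2=\frac12\min_{|\xi|=1}b\cdot\min_{[\tau_*/2,M_1]}\phi>0,
\]
and fix $M>M_1$ such that $\phi\le c_2$ on $[M,\infty)$. Writing $\xi=x/\rho$, consider
\[
W=Z\big[|\xi|^{-\gamma}+\eta\big(b(\xi)\phi(\bar\tau)-c_2\big)\big]-1\quad\text{in}\quad G=\{\xi\in\mathcal R,\ b(\xi)\phi(\bar\tau)>c_2\}.
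\]
In $G$ we have $\tau_*/4<\bar\tau<M$ and $b>c_2/2$. Also $Z^{p-1}\rho^{-p}=Z^\beta$ and $Z/T\le2Z^\beta$, by \eqref{exp} and \eqref{sig}. Taylor's formula and \eqref{phi} therefore give, for small $\eta$,
\[
\LL W\ge Z^\beta\eta\phi\,\big(15b-C(\mathsf B)\eta-14b\big)\ge0\quad\text{in }G .
\]
At a point of $\partial G$, either $b\phi=c_2$ and $W=z-1$, or $\xi\in\partial\mathsf B$ and $W\le2Z$. Hence $W\le u$ on $\partial G$ by \eqref{H1} and \eqref{H2}, and so in $G$. With $\delta_1=\eta c_2$ we obtain
\begin{equation}\label{gain1}
u\ge(1+\delta_1)(Z-1)\qquad\text{for }\ z=Z,\quad\tau_*/2\le\bar\tau\le M_1 .
\end{equation}

\step{STEP 2. EVOLUTION IN THE TIME $\sigma$.}
For $g=g(\bar\sigma,\bar\tau)$ of class $C^2$ consider, for $1\le z\le Z$,
\[
W=(z-1)(1+\eta g),\qquad q=\frac{(z-1)z^{-\beta}}T\in[0,1],\qquad\omega=2-\beta\,\frac{z-1}z\in[1,2].
\]
Then $W_z=1+\eta(g+qg_{\bar\sigma})$ and $W_{zz}=\eta T^{-1}z^{-\beta}(\omega g_{\bar\sigma}+qg_{\bar\sigma\bar\sigma})$. By \eqref{radial},
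\begin{equation}\label{lin}
\frac T{\eta z}\,\LL W=a\,(\omega g_{\bar\sigma}+qg_{\bar\sigma\bar\sigma})+\frac{z-1}z\,\T g,\qquad a=a_oW_z^{p-2}.
\end{equation}
If $\eta(|g|+|g_{\bar\sigma}|)\le1/2$, then $a_o/2\le a\le2a_o$.

Take $g=e^{\alpha\bar\sigma}\phi_{\tau_*/2}(\bar\tau)-c_1$ in $\{1<z<Z,\ \tau_*/2<\bar\tau<M_1\}$. By \eqref{phi}, \eqref{lin} and the choice of $\alpha$, the function $W$ is a subsolution for small $\eta$. It vanishes for $z=1$. For $\bar\tau=\tau_*/2$ and $\bar\tau=M_1$ we have $g\le0$, so $W\le u$ by \eqref{H1}. For $z=Z$ we have $W\le u$ by \eqref{gain1}, provided $2e^\alpha\eta\le\delta_1$. Comparison gives, with $\delta_2=\eta c_1$,
\begin{equation}\label{gain2}
u\ge(1+\delta_2)(z-1)\qquad\text{for }\ 1\le z\le Z,\quad\bar\tau=\tau_* .
\end{equation}

\step{STEP 3. REACHING $\tau=0$ WITH THE PARABOLOID.}
Now take
\[
g=\bar\tau+\tau_*\big(1-32(\bar\sigma-\tfrac12)^2\big)\quad\text{in}\quad\{\tfrac14<\bar\sigma<\tfrac34,\ \bar\tau<\tau_*\}.
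\]
Here $\T g=1$, $|g_{\bar\sigma}|\le16\tau_*$ and $|g_{\bar\sigma\bar\sigma}|=64\tau_*$. Moreover $z\ge2$, since $\sigma(z)\ge T/4\ge1$. For small $\eta$ the right-hand side of \eqref{lin} is thus at least $\frac12-192a_o\tau_*\ge0$. For $\bar\sigma=\frac14$ and $\bar\sigma=\frac34$ we have $g\le0$, and for $\bar\tau=\tau_*$ we have $g\le2\tau_*$. If $2\eta\tau_*\le\delta_2$, then $W\le u$ on the boundary by \eqref{H1} and \eqref{gain2}. With $\delta=\eta\tau_*$ we conclude that
\begin{equation}\label{gain3}
u\ge(1+\delta)(z-1)\qquad\text{for }\ \bar\sigma=\tfrac12,\quad\bar\tau\le\tau_* .
\end{equation}

\step{CONCLUSION.}
The function $(1+\delta)(z-1)$ is a solution in $\{0<\bar\sigma<\frac12,\ \bar\tau<\tau_*\}$. It vanishes for $\bar\sigma=0$, and by \eqref{gain2} and \eqref{gain3} it lies below $u$ on the rest of the boundary. Hence it lies below $u$ inside.\qed

\section{Loss of Additivity. Proof of Theorem \ref{T4}}\label{S4}
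The set $F_1$ is one small obstacle at the center, which emits the signal. The set $F_2$ consists of $J$ obstacles at increasing distances from it, placed in disjoint ranges of $\tau$.

\step{STEP 1. CHOICE OF THE PARAMETERS.}
First choose $\lambda\in(0,\frac1{16})$ so small that, with $\Lambda=(\lambda/2)^{-\gamma}$,
\begin{equation}\label{lambda}
\Big(\frac2{c_o\e\Lambda}\Big)^{2-p}\big(1+2\sigma(\Lambda)\big)\le\frac{c_*\tau_*}4,\qquad
\frac8{c_o\e}\Big(\frac{2\lambda}{r_o}\Big)^\gamma\le\e .
\end{equation}
This is possible by \eqref{sig}. Let $M$ and $\delta$ be given by Theorem \ref{T3} for $\mathsf B=\overline B_\lambda((\frac32+3\lambda)\mathbf e)$. Next choose an integer $J$ with
\begin{equation}\label{J}
\frac{8r_o^{-\gamma}}{c_o\e}\,(1+\delta)^{-J}\le\e .
\end{equation}
Then choose $Z_J<Z_{J-1}<\dots<Z_0$, in this order, so that with $\rho_j=Z_j^{-1/\gamma}$
\begin{equation}\label{Z}
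\sigma(Z_J)\ge4,\qquad\rho_J\le\frac{r_o}4,\qquad\sigma(2^\gamma Z_{j+1})\le\frac{\tau_*}{200M}\,\sigma(Z_j)\quad(0\le j<J).
\end{equation}
Here we use that $\sigma$ is unbounded. Finally, for $r>0$ put
\begin{gather*}
Z=(2r)^{-\gamma},\qquad A_0=\frac{c_o\e}{2H_oZ},\qquad A_j=(1+\delta)^jA_0,\\
T_j=A_j^{2-p}\sigma(Z_j),\qquad H_j=\frac{c_o\e}{2A_jZ_j},\qquad k=\frac{A_J}2,\qquad\tau_o=MT_J .
\end{gather*}
By \eqref{Z},
\begin{equation}\label{TT}
MT_{j+1}\le\tau_*T_j/100 .
\end{equation}
As $r\to0$, the numbers $A_j$, $T_j$, $1/H_j$ and $k$ tend to zero, and so does $A_0^{2-p}\sigma(Z)$ by \eqref{sig}. We take $r$ so small that $4r\le\rho_0$, $MT_0\le\frac18$ and $H_j\ge H_o$ for all $j$. We shall decrease it twice more below.

\step{STEP 2. THE OBSTACLES AND THE UPPER BOUNDS.}
Apply Lemma \ref{obstacle} with $x_o=0$, radius $r$, $H=H_o$, $t_1=0$ and $t_2=\frac14$. By \eqref{sig}, condition \eqref{short} holds for small $r$. This defines $F_1,f_1,S_1$. For $|x|\ge r_o$, by \eqref{J},
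\[
S_1\le\frac2{H_o}\Big(\frac r{r_o}\Big)^\gamma\le\frac{4A_0}{c_o\e}\,r_o^{-\gamma}\le\e k .
\]
For $0\le j<J$ apply the same lemma with
\[
x_o=\tfrac32\rho_j\mathbf e,\qquad\text{radius }\lambda\rho_j,\qquad H=H_j,\qquad t_1=\tau_*T_j/4,\qquad t_2=MT_j .
\]
Now $\zeta=\Lambda Z_j$, and by \eqref{sig} and \eqref{lambda}
\[
\theta=\Big(\frac{2A_j}{c_o\e\Lambda}\Big)^{2-p}\sigma(\Lambda Z_j)\le\frac{c_*\tau_*T_j}4,
\]
which is \eqref{short}. Let $F_2$ be the union of the $J$ sets so obtained, and let $f_2$ and $S_2$ be the sums of the corresponding functions. The $j$-th summand of $S_2$ vanishes unless $\tau_*T_j/16\le\tau\le4MT_j$, and these ranges are disjoint by \eqref{TT}. Hence $-\LL S_2\ge f_2$, and $S_2\ge1$ on $F_2$. For $|x|\ge r_o$, by \eqref{lambda},
\[
S_2\le\max_{j<J}\frac2{H_j}\Big(\frac{2\lambda\rho_j}{r_o}\Big)^\gamma\le\frac{4A_J}{c_o\e}\Big(\frac{2\lambda}{r_o}\Big)^\gamma\le\e k .
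\]
This proves (i).

\step{STEP 3. THE LOWER BOUND.}
Let $\mathcal S$ and $u$ be as in Lemma \ref{envelope}, with $h=\e$ and $f=\e^{p-1}(f_1+f_2)$. All the functions $W$ provided by Lemma \ref{obstacle}(ii) belong to $\mathcal S$. Therefore
\begin{align}
u&\ge2A_0Z&&\text{for }\ |x|=2r,\quad\tau\le\tfrac14,\label{seed}\\
u&\ge2A_jZ_j&&\text{for }\ x\in\rho_j\mathsf B,\quad\tau_*T_j/4\le\tau\le MT_j,\quad0\le j<J.\label{heat}
\end{align}
We claim that for $0\le j\le J$
\begin{equation}\label{ind}
u\ge A_j(z-1)\qquad\text{for }\ \rho_j/2\le|x|\le1,\quad\tau\le MT_j .
\end{equation}
Let $\psi$ be a cut-off for $[0,\frac18]$, and consider $\psi A_0\Psi_+^Z(z)$ in $\{2r<|x|<1,\ \tau<\frac14\}$. By \eqref{sep}--\eqref{Psi} it is a subsolution when $A_0^{2-p}\sigma(Z)$ is small, hence when $r$ is small. It lies below $u$ for $|x|=2r$ by \eqref{seed}, and it vanishes on the rest of the boundary. Comparison gives \eqref{ind} for $j=0$.

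If \eqref{ind} holds for some $j<J$, then \eqref{heat} and Theorem \ref{T3} give $u\ge A_{j+1}(z-1)$ for $0\le\sigma(z)\le\sigma(Z_j)/2$ and $\tau\le\tau_*T_j$. By \eqref{Z} and \eqref{TT}, this contains \eqref{ind} for $j+1$.

For $\frac14\le|x|\le\frac34$ we have $z-1\ge\frac79$. So \eqref{ind} with $j=J$ gives $u>k$ on the compact set $\{\frac14\le|x|\le\frac34,\ \tau\le\tau_o\}$. Lemma \ref{envelope} provides $w\in\mathcal S$ with $w>k$ there, which is (ii).\qed

\section{Superposition of Scales. Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}
We first show how to join two supersolutions at a small cost.

\begin{lemma}\label{glue}
There is $r_o=r_o(n,p)\in(0,\frac18)$ with the following property. Let $x_1=0$, $x_2=\mathbf e/2$ and $d>0$. For $l=1,2$ let $U_l\ge0$ be a supersolution in $B_{1/4}(x_l)\times Y$ with $U_l\le d$ for $|x-x_l|=r_o$. Then there is a supersolution $V\ge0$ in $X$ such that $V=d+U_l$ for $|x-x_l|\le r_o$, and $V\le d$ for $|x|\ge1$.
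\end{lemma}

\begin{proof}
Let $P(x)$ be the $p$-capacitary potential of $\overline B_{r_o}(x_1)\cup\overline B_{r_o}(x_2)$ in $\R^n$; see \cite{HKM}. It is nonnegative, locally Lipschitz and $p$-superharmonic. It equals $1$ on the two balls and is $p$-harmonic outside them, and $\int|DP|^p\le Cr_o^{n-p}$. By the Sobolev and Harnack inequalities we can fix $r_o$ so that $P<\frac13$ outside $B_{1/8}(x_1)\cup B_{1/8}(x_2)$. Put
\[
V=\begin{cases}d+U_l&\text{for }|x-x_l|\le r_o,\\ \min\{3dP,\,d+U_l\}&\text{for }r_o\le|x-x_l|\le\frac18,\\ 3dP&\text{elsewhere.}\end{cases}
\]
We have $d+U_l<3dP$ for $|x-x_l|=r_o$, and the opposite strict inequality for $|x-x_l|=\frac18$. So $V$ is a supersolution.
\end{proof}

\step{STEP 1. THE SETS.}
Fix $r_o$ from Lemma \ref{glue}. For $l=1,2,\dots$ apply Theorem \ref{T4} with $\e=2^{-l-2}$, taking the corresponding numbers $k$ less than $1$ and decreasing in $l$. List the resulting configurations in order, repeating each of them $\lceil1/k\rceil$ times. Denote by $\e_i$ and $k_i$ the parameters of the $i$-th entry, and put $d_i=\e_ik_i$. These sequences are nonincreasing, and
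\begin{equation}\label{sums}
\e_i\to0,\qquad\sum_ik_i=\infty,\qquad\sum_id_i\le\frac12 .
\end{equation}
Move the $i$-th configuration by the scaling \eqref{scale} with $A=1$, $R=R_i$ and $x_o=R_i\mathbf e/2$. Call the resulting objects $\Q_i$, $F_m^i$, $f_m^i$, $S_m^i$ and $w_i$. Then $w_i\ge k_i$ in a neighborhood of the origin. We take $R_1=1$, and choose $R_{i+1}$ so small that
\begin{equation}\label{R}
w_i\ge k_i\ \text{ on }\Q_{i+1},\qquad\Big(\frac{R_{i+1}}{r_oR_i}\Big)^\gamma\le d_i .
\end{equation}
In particular $\Q_{i+1}\subset\Q_i$ and $R_{i+1}\le r_oR_i$. For $m=1,2$ the set
\[
E_m=\{0\}\cup\bigcup_iF_m^i
\]
is a compact subset of $D$. Let $\Omega_m$ be the Euclidean interior of $D\setminus E_m$. The sets $\{|x|=R_i\}$ do not meet $E_1\cup E_2$. Hence the origin is a boundary point of $\Omega_1$, of $\Omega_2$ and of $\Omega=\Omega_1\cap\Omega_2$.

\step{STEP 2. UPPER BARRIERS AND IRREGULARITY.}
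Fix $m$ and $N$. Let $V_{N+1}$ be either $0$ or $\min\{1,(R_{N+1}/|x|)^\gamma\}$. For $i=N,N-1,\dots,1$, let $V_i$ be given by Lemma \ref{glue}, rescaled to the radius $R_i$, with $d=d_i$, $U_1=V_{i+1}$ and $U_2=S_m^i$. We must check that $V_{i+1}\le d_i$ for $|x|=r_oR_i$. For $i=N$ this is \eqref{R}, and for $i<N$ it follows from $d_{i+1}\le d_i$. For $I\le i\le N+1$ the construction gives
\begin{equation}\label{nest}
V_I=d_I+\dots+d_{i-1}+V_i\qquad\text{for }|x|\le R_i .
\end{equation}
Near $F_m^i$, for $I\le i\le N$, the supersolution $V_I$ equals $S_m^i$ plus a positive constant. Consequently
\begin{equation}\label{upper}
-\LL V_I\ge\sum_{i=I}^Nf_m^i,\qquad V_I\ge1\ \text{ on }\bigcup_{i=I}^NF_m^i .
\end{equation}

Make the second choice of $V_{N+1}$. Then $V_1\ge1$ on all of $E_m$. Let $\varphi$ be continuous, with $0\le\varphi\le1$, $\varphi(0)=1$, and $\varphi=0$ on $\{|x|=2\}\cup\{\tau=2\}$. Lemma \ref{standard}(iii) gives $\HH_\varphi\le V_1$ in $\Omega_m$. By \eqref{nest} and \eqref{sums}, $V_1\le\frac12$ for $|x|=R_N$. Since $V_1$ is continuous and $N$ is arbitrary, the essential lower limit of $\HH_\varphi$ at the origin is at most $\frac12$. Thus the origin is irregular for $\Omega_m$.

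\step{STEP 3. LOWER BARRIERS AND REGULARITY.}
Fix $I$ and put $W_I=w_I$. For $i\ge I$ define
\[
W_{i+1}=\max\{W_i,\ k_I+\dots+k_i+w_{i+1}\}\ \text{ in }\Q_{i+1},\qquad W_{i+1}=W_i\ \text{ elsewhere}.
\]
By \eqref{R} and induction, $W_i\ge k_I+\dots+k_i$ on $\Q_{i+1}$. So $W_{i+1}=W_i$ outside the support of $w_{i+1}$. It follows that $W_N$ is Lipschitz, has compact support in $\Q_I$, and satisfies
\begin{equation}\label{lower}
\begin{gathered}
-\LL W_N\le\e_I^{p-1}\sum_{i=I}^N(f_1^i+f_2^i),\\
0\le W_N\le\sum_{i=I}^{N-1}k_i+\e_I,\qquad W_N\ge\sum_{i=I}^Nk_i\ \text{ on }\Q_{N+1}.
\end{gathered}
\end{equation}
In particular $W_N$ is a subsolution in $\Omega$.

Let $\varphi\in C(\partial\Omega)$, $\eta>0$ and $h=1+\operatorname{osc}\varphi$. Choose $I$ such that $\e_I\le\eta$ and $|\varphi-\varphi(0)|\le\eta$ on $\partial\Omega\cap\Q_I$. By \eqref{sums} there is a first $N$ with $k_I+\dots+k_N\ge h$. Then $W_N\le h+\eta$ everywhere, and so on $\partial\Omega$
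\[
\varphi(0)-2\eta-h+W_N\ \le\ \varphi\ \le\ \varphi(0)+2\eta+h-W_N .
\]
By Lemma \ref{standard}(iii), the same bounds hold for $\HH_\varphi$ in $\Omega$. As $W_N\ge h$ on $\Q_{N+1}$, we get $|\HH_\varphi-\varphi(0)|\le2\eta$ a.e.\ in $\Omega\cap\Q_{N+1}$. Thus the origin is regular for $\Omega$, and Theorem \ref{T1} is proved.

\step{STEP 4. SOURCES.}
Given $\e$, choose $I$ with $\e_I^{p-1}\le\e$ and $\sum_{i\ge I}d_i\le\e$. Then choose $N$ with $k_I+\dots+k_N\ge1/\e$, and put $f_m=\sum_{i=I}^Nf_m^i$. Make the choice $V_{N+1}=0$ in Step 2. By \eqref{nest}, \eqref{upper} and Lemma \ref{standard}(iii),
\[
u_{f_m}\le V_I\le\e\qquad\text{for }|x|\le R_{N+1}.
\]
By \eqref{lower} and the same lemma, $u_{\e(f_1+f_2)}\ge W_N\ge1/\e$ on $\Q_{N+1}$. This proves Theorem \ref{T2}.\qed

\section{Appendix}
\subsection{Proof of Lemma \ref{porous}}
Let $\mathcal C\subset B_{1/2}$ be a product of $n$ symmetric Cantor sets of ratio $2^{-n/(n-p)}$, and let $\mu$ be its natural probability measure. Then $\mu(B_r(x))\le Cr^{n-p}$ for all balls, and $\mu(B_r(x))\ge cr^{n-p}$ for $x\in\mathcal C$ and $r\le1$. For $0<a\le\frac1{16}$ let $\mu_a$ be the mollification of $\mu$ at scale $a$, and put
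\[
N_a=\{\operatorname{dist}(\cdot,\mathcal C)\le a\},\qquad\ell_a=\max\{a,\operatorname{dist}(\cdot,\mathcal C)\},\qquad g_a=1+\log_+(1/\ell_a).
\]
Since $|N_r|\le Cr^p$ for $r\le1$, the functions $g_a$ have a common majorant $g_0\in L^n(B_8)$. Let $v_a$ and $w_a$ vanish on $\partial B_8$ and solve
\[
-\Delta_pv_a=\mu_a+g_a,\qquad-\Delta_pw_a+w_a=\mu_a\qquad\text{in }B_8 .
\]
By comparison $0\le w_a\le v_a$. Both functions are bounded, and belong to $C^1(\overline B_8)$.

The function $\mu_a$ is supported in $N_a$ and bounded by $Ca^{-p}$, and it inherits the upper bound on balls from $\mu$. Hence
\[
\mu_a(B_r(x))\le Cr^{n-p}\min\{1,r/\ell_a(x)\}^p,\qquad\int_{B_r(x)\cap B_8}g_a\le Cr^{n-1}.
\]
For $x\in N_a$ and $4a\le r\le1$ we also have $\mu_a(B_r(x))\ge cr^{n-p}$. Let $x\in\overline B_2$ and $h=\inf_{B_1(x)}v_a$. Testing with $\min\{v_a,h\}$ and using Poincar\'e's inequality gives $h^p\le Ch$, so $h\le C$. Now \eqref{KM} yields
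\begin{equation}\label{log}
v_a\le Cg_a\ \text{ in }\overline B_2,\qquad v_a\ge c_3\log(1/a)\ \text{ on }N_a .
\end{equation}
Since $w_a$ is $p$-subharmonic outside $B_1$, it follows that $w_a\le Cg_a$ in all of $B_8$.

We claim that $w_a\ge c$ on $\{2\le|x|\le4\}$ for all small $a$. Otherwise its minimum there tends to zero along a sequence $a\to0$. The set $B_8\setminus\mathcal C$ is connected, because $\mathcal C$ has dimension $n-p<n-1$. On its compact subsets, for small $a$, we have $\Delta_pw_a=Vw_a^{p-1}$ with $V=w_a^{2-p}$ uniformly bounded. By Harnack's inequality, $w_a\to0$ locally uniformly in $B_8\setminus\mathcal C$. Then $w_a\to0$ in $L^1(B_8)$ by dominated convergence, and $Dw_a\to0$ in $L^p(B_2\setminus B_1)$ by Caccioppoli's inequality. Testing with $\chi\in C_o^\infty(B_2)$ equal to $1$ on $B_1$, we reach the contradiction
\[
1=\int w_a\chi+\int|Dw_a|^{p-2}Dw_a\cdot D\chi\longrightarrow0 .
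\]

Fix a small $c_4\in(0,1)$, and determine $a$ by $H=c_3c_4\log(1/a)$. This $a$ is small if $H\ge H_o$ and $H_o$ is large. Set
\[
K_H=N_a,\qquad\nu=c_4^{p-1}\mu_a,\qquad\overline v=\tfrac58+c_4v_a .
\]
We have $g_a\le2$ for $|x|\ge1$, and $-\Delta_p\overline v=\nu+c_4^{p-1}g_a$. So (i) follows from \eqref{log} if $c_4$, and then $c_o$, are small.

Next fix $c_5\le c_4$, independent of $a$,such that $c_5w_a\le H$. Decrease $c_o$ so that $c_5w_a\ge2c_o$ for $2\le|x|\le4$. Both $c_5w_a-c_o$ and $0$ satisfy $-\Delta_pv+v\le\nu$ in $B_8$. By the argument for Lemma \ref{standard}(i), so does their maximum $\underline v=(c_5w_a-c_o)_+$. Extended by zero, it satisfies (ii).\qed

\subsection{Proof of Lemma \ref{standard}}
For (i), let $\chi_\eta=\min\{1,(W_1-W_2)_+/\eta\}$ and let $\phi\ge0$ be a test function. Test the two inequalities with $\chi_\eta\phi$ and $(1-\chi_\eta)\phi$, and add. The terms containing the gradient of $\chi_\eta$ have a nonnegative sum, by monotonicity of the operator. Drop them and let $\eta\to0$.

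For (ii), test with $(W-h')_+$ for $h'>h$, in the parabolic case up to an arbitrary negative time.

Consider (iii) for \eqref{P}. For $\eta>0$, the function $W-\eta/|t|$ belongs to the lower Perron class of $\varphi$, and the lower Perron solution does not exceed the upper one \cite{KL,BBGP}. Let $\eta\to0$. For \eqref{E} it suffices to treat Lipschitz data. In $\Omega$ we have
\[
(W-\eta-\HH_\varphi)_+\le(W-\eta-\varphi)_++(\varphi-\HH_\varphi)_+ .
\]
The first summand has compact support in $\Omega$ and the second is in $W_o$, so the left-hand side is in $W_o$. Testing with it and using strict monotonicity, we see that it vanishes. Finally, the comparison with $u_f$ follows by testing with $(W-u_f)_+$.\qed

\small
\begin{thebibliography}{99}
\bibitem{AP} B. Avelin, M. Parviainen, {\it Wiener's criterion and resolutivity for the $p$-parabolic equation.} arXiv:2610.26466, (2026).
\bibitem{BBG} A. Bj\"orn, J. Bj\"orn, U. Gianazza, {\it The Petrovski\u{\i} criterion and barriers for degenerate and singular $p$-parabolic equations.} Math. Ann., {\bf368}, (2017), 885--904.
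\bibitem{BBGP} A. Bj\"orn, J. Bj\"orn, U. Gianazza, M. Parviainen, {\it Boundary regularity for degenerate and singular parabolic equations.} Calc. Var. Partial Differential Equations, {\bf52}, (2015), 797--827.
\bibitem{BK} S.-S. Byun, H. Kim, {\it Harnack inequality for anisotropic fully nonlinear equations with nonstandard growth.} arXiv:2604.07783, (2026).
\bibitem{CSV} S. Ciani, I.I. Skrypnik, V. Vespri, {\it On the local behavior of local weak solutions to some singular anisotropic elliptic equations.} arXiv:2109.07996, (2021).
\bibitem{CM} D. Cioranescu, F. Murat, {\it A strange term coming from nowhere.} In: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 45--93.
\bibitem{Dav} B. Davey, {\it Parabolic theory as a high-dimensional limit of elliptic theory.} Arch. Ration. Mech. Anal., {\bf228}, (2018), 159--196.
\bibitem{DB} E. DiBenedetto, {\it Degenerate Parabolic Equations.} Springer-Verlag, New York, 1993.
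\bibitem{EG} L.C. Evans, R.F. Gariepy, {\it Wiener's criterion for the heat equation.} Arch. Ration. Mech. Anal., {\bf78}, (1982), 293--314.
\bibitem{GL} U. Gianazza, N. Liao, {\it A boundary estimate for singular sub-critical parabolic equations.} Int. Math. Res. Not., (2022).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\it Nonlinear Potential Theory of Degenerate Elliptic Equations.} Oxford University Press, 1993.
\bibitem{KL} T. Kilpel\"ainen, P. Lindqvist, {\it On the Dirichlet boundary value problem for a degenerate parabolic equation.} SIAM J. Math. Anal., {\bf27}, (1996), 661--683.
\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, {\it The Wiener test and potential estimates for quasilinear elliptic equations.} Acta Math., {\bf172}, (1994), 137--161.
\bibitem{KKKP} J. Kinnunen, R. Korte, T. Kuusi, M. Parviainen, {\it Nonlinear parabolic capacity and polar sets of superparabolic functions.} Math. Ann., {\bf355}, (2013), 1349--1381.
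\bibitem{L} G.M. Lieberman, {\it Boundary regularity for solutions of degenerate elliptic equations.} Nonlinear Anal., {\bf12}, (1988), 1203--1219.
\bibitem{LSS} V. Liskevich, I.I. Skrypnik, Z. Sobol, {\it Estimates of solutions for the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials.} Commun. Pure Appl. Anal., {\bf12}, (2013), 1731--1744.
\bibitem{M} V.G. Maz'ya, {\it On the continuity at a boundary point of solutions of quasi-linear elliptic equations.} Vestnik Leningrad Univ. Math., {\bf3}, (1976), 225--242.
\bibitem{SSY} M.O. Savchenko, I.I. Skrypnik, Y.A. Yevgenieva, {\it On the continuity of solutions to the anisotropic $N$-Laplacian with $L^1$ lower order term.} arXiv:2505.03381, (2025).
\bibitem{Tr} N.S. Trudinger, {\it On Harnack type inequalities and their application to quasilinear elliptic equations.} Comm. Pure Appl. Math., {\bf20}, (1967), 721--747.
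\bibitem{V} J. V\'etois, {\it Decay estimates and a vanishing phenomenon for the solutions of critical anisotropic equations.} Adv. Math., {\bf284}, (2015), 122--158.
\bibitem{W} N. Wiener, {\it The Dirichlet problem.} J. Math. Phys., {\bf3}, (1924), 127--146.
\end{thebibliography}
\end{document}
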